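\documentclass[aps,prb]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Propagation of a wave front through two dimensional percolating systems:\\ exponential decay at every dilution and an exact crossover law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a wave packet that crosses an $L\times L$ square lattice, with a fraction $q$ of its sites removed, between one-dimensional leads at opposite corners. The transmission $T$ is the weight on the output lead shortly after the ballistic arrival time. Simulations of this quantity suggested a nonzero large-$L$ limit at $q=1$--$2\%$, power-law decay at intermediate $q$, and exponential decay from about $20\%$. We prove that its mean decays exponentially in $L$ for every $q>0$, at a rate of at least $(6\pi-o(1))\,q/\ln(1/q)$ as $q\to0$. We also find the exact crossover from the ordered lattice: if $qL/\ln L\to\lambda$, then $LT$ converges in probability to $e^{-6\pi\lambda}$ times an explicit Airy integral. Finally, $T=O(L^{-1/3})$ for every arrangement of the vacancies. This transmission therefore has neither a delocalized nor a power-law regime at positive dilution. The results do not address the stationary transmission or the spectral type.
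\end{abstract}

\maketitle

\section{Introduction}

A classical particle can cross a diluted lattice whenever an open path exists. A quantum particle is also scattered by each missing site, and the scattered waves interfere. Scaling theory predicts that in two dimensions this interference suppresses transport at any disorder~\cite{aalr}. Whether quantum percolation obeys the prediction has long been disputed. Series expansions have supported a transition~\cite{daboul}, while transfer matrix calculations have found none~\cite{soukoulis}.

Islam and Nakanishi~\cite{IN} approached the question dynamically. They sent a Gaussian packet through squares of side $L\le70$ and recorded the weight $T$ on an output lead of fixed length when the leading edge reached its end. Their fits indicated a positive limit of $T$ for dilutions $q=0$, $1\%$ and $2\%$, a power law up to about $15\%$, and exponential decay from $20\%$. Three similar regimes were then reported for the stationary transmission~\cite{IN2,dillon}. Further numerical studies include Refs.~\cite{schubert,gong}.

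Rigorous work on the planar model has mostly concerned the density of states and finitely supported eigenstates~\cite{veselic,bsv}. For finite Bernoulli potentials, localization is known near the spectral edge~\cite{ding,llz}. A recent preprint~\cite{openai} presents a proof of pure point spectrum in two dimensions for uniformly distributed potentials of any strength. These theorems do not cover vacancies. We know of no earlier rigorous result on the size dependence of the transmission of Ref.~\cite{IN} above the classical percolation threshold.

Here we determine that dependence analytically. There is no positive offset, even at $q=0$, where $T$ is proportional to $1/L$. Every $q>0$ gives exponential decay, which sets in at a length of order $q^{-1}\ln(1/q)$.

Several tools are standard: the exponential weights of Combes and Thomas~\cite{ct}, Chebyshev bounds for kernels~\cite{dms}, and a Peierls-type sum over paths. Replacing dilute scatterers by a complex potential goes back to Foldy~\cite{foldy}, and our second moment treatment is in the spirit of work on many small obstacles~\cite{ozawa}. The new step is to justify this replacement for hard vacancies, at the van Hove energy and over the full attenuation length, and then to iterate it to all sizes.

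Section II defines the model, states the results and collects general estimates. Section III treats the ordered lattice and Section IV the diluted one. Section V summarizes what is proved and what remains open.

\section{The model and analytical approach}

\subsection{Definitions and results}

For $S\subset\Z^2$ let $H_S$ be the nearest neighbor hopping operator on $\ell^2(S)$ with unit matrix elements, and let $G_S(z)=(H_S-z)^{-1}$. Functions and kernels are extended by zero outside $S$. We write $|x|=|x_1|+|x_2|$ and $N(x)=x_1+x_2$.

The sample is $\Lambda_L=\{1,\dots,L\}^2$, with contacts $a=(1,1)$ and $b=(L,L)$. Its sites are removed independently with probability $q$, except that the $3\times3$ blocks at the contacts are kept, as in Ref.~\cite{IN}. The remaining set is $\omega$. The leads consist of the sites $a_j=(1-j,1)$ and $b_j=(L+j,L)$, $j\ge1$. Without a subscript, $H$ and $G$ refer to $\omega$ together with both leads.

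The initial state $\phi$ is a fixed unit vector with finite support on the input lead. Put
\begin{equation}
\psi_t=e^{-itH}\phi,\qquad T_L(t)=\sum_{j\ge1}|\psi_t(b_j)|^2,\qquad \Phi(\zeta)=\sum_{j\ge1}\phi(a_j)\zeta^j .
\end{equation}
On the ordered lattice each coordinate moves with speed at most 2, so the ballistic arrival time is
\begin{equation}
t_L=|b-a|/4=(L-1)/2 .
\end{equation}
Leads of fixed length add a delay independent of $L$. We therefore formalize the measurement of Ref.~\cite{IN} as $T_L(t_L+O(1))$. All three theorems allow much longer delays.

\begin{theorem}[No offset]\label{t1}
There is $C=C(\phi)$ such that, for every configuration of vacancies,
\[
T_L(t)\le C\sqrt{s/L}\qquad\text{if }\ L^{1/3}\le s\le L/\ln^2L\ \text{ and }\ 0\le t\le t_L+s .
\]
\end{theorem}

\begin{theorem}[Crossover law]\label{t2}
Let $L\to\infty$ with $qL/\ln L\to\lambda\in[0,\infty)$ and $(t-t_L)/L^{1/3}\to\sigma\in\mathbb R$. Then, in probability,
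\begin{equation}\label{law}
L\,T_L(t)\longrightarrow e^{-6\pi\lambda}\,\Theta(\sigma),\qquad
\Theta(\sigma)=\frac{512\,|\Phi(-i)|^2}{\bigl(1+\frac{8}{3\pi}\bigr)^4}\int_{-2^{4/3}\sigma}^{\infty}\Ai(x)^4\,dx .
\end{equation}
\end{theorem}

A fixed delay corresponds to $\sigma=0$, where the integral equals $\ln3/(6\pi^2)$~\cite{dlmf}. The number $\Phi(-i)$ is the incoming band-center component of $\phi$. It is nonzero for a Gaussian packet sent toward the sample at the band center.

\begin{theorem}[Exponential decay at every dilution]\label{t3}
For every $q\in(0,1)$ there are $r,\epsilon,C>0$ such that, for all $L$,
\begin{equation}
\EE\,T_L(t)\le Ce^{-rL}\qquad\text{for }\ 0\le t\le(1+\epsilon)t_L .
\end{equation}
Given $\alpha\in(0,6\pi)$, for all sufficiently small $q$ one can take
\[
r=\frac{\alpha q}{\ln(1/q)},\qquad \epsilon=c\Bigl(\frac{q}{\ln(1/q)}\Bigr)^{2/3},
\]
with $c,C>0$ depending only on $\alpha$ and $\phi$.
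\end{theorem}

\subsection{Estimates valid on every subgraph}

For $\mathbf h=(h_1,h_2)$ with $h_j\ge0$, set $H^{\mathbf h}_S=e^{\mathbf h\cdot x}H_Se^{-\mathbf h\cdot x}$. We write $H_S^h$ if $h_1=h_2=h$. With $e_1,e_2$ the lattice unit vectors, define
\[
\cE_j(u)=\sum_{x\in\Z^2}|u(x+e_j)+iu(x)|^2,\qquad \cE=\cE_1+\cE_2 .
\]
If $p_j=\sum_x\overline{u(x+e_j)}\,u(x)$, then $\langle u,H_S^{\mathbf h}u\rangle=\sum_j(e^{h_j}p_j+e^{-h_j}\bar p_j)$ and $\cE_j(u)=2\|u\|^2-2\Im p_j$. Hence
\begin{equation}\label{energy}
\Im\langle u,H_S^{\mathbf h}u\rangle=\sum_j\sinh h_j\,\bigl(2\|u\|^2-\cE_j(u)\bigr).
\end{equation}
Put $\Sigma=2\sinh h_1+2\sinh h_2$. For $t\ge0$ and $\Im z>\Sigma$, Eq.~(\ref{energy}) gives
\begin{equation}\label{CT}
\|e^{\mathbf h\cdot x}e^{-itH_S}e^{-\mathbf h\cdot x}\|\le e^{\Sigma t},\qquad
\|e^{\mathbf h\cdot x}G_S(z)e^{-\mathbf h\cdot x}\|\le(\Im z-\Sigma)^{-1}.
\end{equation}
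Since $|p_1+p_2|\le2\|u\|^2$, the numerical range of $H_S^h$ lies in the solid ellipse with semi-axes $4\cosh h$ and $4\sinh h$.

Let $z=E+i\eta$ with $\eta>0$ small, and write $z=2(w+w^{-1})$ with $|w|=e^{-\mu(z)}<1$. Then $z$ lies on the boundary of the ellipse with $h=\mu(z)$, so
\[
\sinh\mu=\frac{\eta}{4}\Bigl(1-\frac{E^2}{16\cosh^2\mu}\Bigr)^{-1/2}.
\]
The function $\mu$ increases with $|E|$, satisfies $e^{-\mu}\le\min(1,4/|z|)$, and obeys
\begin{equation}\label{mu}
\frac\eta4+\frac{\eta E^2}{256}-\eta^3\le\mu(z)\le\eta\qquad(|E|\le1).
\end{equation}

\begin{lemma}\label{cheb}
(a) If $S$ and $S'$ coincide within distance $\rho$ of $x$, then $|G_S(x,x;z)-G_{S'}(x,x;z)|\le C\eta^{-2}e^{-\rho\eta/5}$.

(b) If $n=|x-y|\ge2$ and $0<E_0\le1$, then
\[
\sup_{|E|\ge E_0}|G_S(x,y;z)|+\int_{|E|\ge E_0}|G_S(x,y;z)|\,dE\le C\eta^{-2}\exp\Bigl(-\frac{n\eta}4-\frac{n\eta E_0^2}{256}+n\eta^3\Bigr).
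\]
\end{lemma}

\begin{proof}
In terms of the Chebyshev polynomials $\mathsf T_k$,
\[
G_S(z)=-\frac{1+2\sum_{k\ge1}w^k\,\mathsf T_k(H_S/4)}{2(w^{-1}-w)},\qquad\|\mathsf T_k(H_S/4)\|\le1 .
\]
The terms with $k\ge n$ have total norm at most $C\eta^{-2}e^{-n\mu(z)}$. In (a) the terms with $k\le\rho$ agree, and $\mu\ge\eta/5$. In (b) the terms with $k<n$ vanish. The claim then follows from the monotonicity of $\mu$, Eq.~(\ref{mu}), and $\int e^{-2\mu}dE\le C$.
\end{proof}

We pass between energy and time by
\begin{equation}\label{laplace}
G_S(z)=i\int_0^\infty e^{izt}e^{-itH_S}dt,\qquad
e^{-itH_S}(x,y)=\frac1{2\pi i}\int_{\mathbb R}e^{-izt}G_S(x,y;z)\,dE .
\end{equation}
The last integral converges absolutely when $|x-y|\ge2$.

\subsection{Elimination of the leads}

Write $z=\zeta+\zeta^{-1}$ with $|\zeta|<1$, so that $\zeta=-i+O(|z|)$. A decaying solution on a lead is proportional to $\zeta^j$. The restriction of $G$ to $\omega$ is therefore $(H_\omega-z+\zeta P)^{-1}$, where $P$ projects onto the sites $a$ and $b$. It follows that
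\begin{gather}
G(b,a)=\frac{G_\omega(b,a)}{[1+\zeta G_\omega(a,a)][1+\zeta G_\omega(b,b)]-\zeta^2G_\omega(b,a)^2},\label{dyson}\\
(G\phi)(b)=\Phi(\zeta)G(b,a),\qquad (G\phi)(b_1)=\zeta\,\Phi(\zeta)G(b,a).\label{amp}
\end{gather}
The continuity equation gives
\begin{equation}\label{flux}
T_L(t)=2\int_0^t\Im\bigl[\overline{\psi_{t'}(b_1)}\,\psi_{t'}(b)\bigr]dt' .
\end{equation}

\section{Propagation through the ordered square}

The front is governed by a small energy scale $\delta$, with sample sizes of order $\delta^{-3}$. Throughout we put
\[
\ell=\ln(1/\delta),\qquad h=\delta/4-\delta^3,\qquad I=[-\delta\ell^{2/3},\delta\ell^{2/3}] .
\]
Then $\delta-4\sinh h\ge3\delta^3$. A quantity is \emph{negligible} if it is $O(\delta^k)$ for every $k$. When $n=|x-y|$ is of order $\delta^{-3}$ and $\eta=\delta+O(\delta^3)$, Lemma~\ref{cheb}(b) shows that
\begin{equation}\label{tail}
e^{\delta n/4}\int_{E\notin I}|G_S(x,y;E+i\eta)|\,dE\quad\text{is negligible, for every }S .
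\end{equation}

\subsection{Bounds on the ordered propagator}

\begin{lemma}\label{clean}
Let $\Lambda$ be a square with side of order $\delta^{-3}$, let $K_t=e^{-itH_\Lambda}$, and let $\Im z\ge\delta$. Then
\begin{equation}\label{l2}
\sum_xe^{2h|x-y|}|G_\Lambda(x,y;z)|^2\le C\delta^{-2}.
\end{equation}
If $n=|x-y|\ge\delta^{-3}/3$, $t\ge0$ and $s=t-n/4$, then
\begin{gather}
|K_t(x,y)|\le C\delta^2e^{\delta s-\delta|s|/3},\label{Kt}\\
e^{\delta n/4}|G_\Lambda(x,y;z)|\le C\delta,\qquad e^{\delta n/4}|\partial_zG_\Lambda(x,y;z)|\le C\delta^{-2}.\label{point}
\end{gather}
\end{lemma}

\begin{proof}
We first work on $\Z^2$. With momenta $k_{1,2}=u\pm v$, where $0\le u<2\pi$ and $|v|\le\pi/2$, the symbol of $H^h$ is
\[
\varepsilon=4\cos v\,(\cosh h\cos u+i\sinh h\sin u).
\]
Everywhere $\Im(z-\varepsilon)\ge c(\delta^3+\delta v^2)$. If $|\cos u|\ge\frac12$ or $\cos v\le\frac12$, then $\Im(z-\varepsilon)\ge c\delta$. On the two remaining $u$-intervals, $|\partial_u\Re\varepsilon|\ge1$. Consequently
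\[
\iint\frac{du\,dv}{|\varepsilon-z|^2}\le C\delta^{-2}+C\int\frac{dv}{\delta^3+\delta v^2}\le C\delta^{-2}.
\]
Parseval's identity and the reflection symmetries give Eq.~(\ref{l2}) on $\Z^2$.

The propagator on $\Z^2$ is a product of two factors $(-i)^{|d|}J_{|d|}(2t)$. Shifting the Fourier contour by any $h'>0$ gives
\[
|J_d(2t)|\le e^{-h'|d|}\int_0^{2\pi}e^{2t\sinh h'\sin k}\frac{dk}{2\pi}\le\frac{Ce^{2t\sinh h'-h'|d|}}{\sqrt{1+th'}},
\]
and hence
\begin{equation}\label{bessel}
|K_t(x,y)|\le C(1+th')^{-1}e^{4t\sinh h'-h'|x-y|}.
\end{equation}

On $\Lambda$, each kernel is a signed sum over the mirror images $y'$ of $y$. Every image satisfies $|x-y'|\ge|x-y|$. For the $8j$ images in the $j$th ring of reflected squares, the excess is at least $j-3$ times the side. Summing over images, with Minkowski's inequality for Eq.~(\ref{l2}), extends Eqs.~(\ref{l2}) and (\ref{bessel}) to $\Lambda$ for $h'\ge\delta/8$.

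For $h'$ of order $\delta$, the exponent in Eq.~(\ref{bessel}) is $4s\sinh h'+O(1)$. Take $h'=\delta/8$ for $s\ge0$ and $h'=\delta/2$ for $s<0$. The prefactor is $O(\delta^2)$ if $t\ge n/8$. If $t<n/8$, the spare factor $e^{-\delta|s|/2}$ is negligible. This proves Eq.~(\ref{Kt}). Integration in Eq.~(\ref{laplace}) gives Eq.~(\ref{point}).
\end{proof}

We need two diagonal Green functions near $z=0$, with $\Im z>0$. On the full lattice, the logarithmic van Hove singularity~\cite{economou} gives
\begin{equation}\label{g}
g(z):=G_{\Z^2}(0,0;z)=\frac{i}{2\pi}\ln\frac1{|z|}+O(1).
\end{equation}
At the corner of a quadrant, the spectral density is the convolution of two semicircle densities $\sqrt{4-x^2}/2\pi$. It is even and Lipschitz, and equals $8/(3\pi^2)$ at the origin. The corner Green function is therefore
\begin{equation}\label{gc}
g_c(z)=\frac{8i}{3\pi}+O(|z|^{1/2}).
\end{equation}

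\subsection{The transmitted front}

The next proposition, with $\omega=\Lambda_L$ and $\gamma=0$, proves Theorem~\ref{t2} for the ordered lattice. We allow a damping $\gamma$ so that it also applies in Section IV.

\begin{proposition}\label{front}
Let $\delta=L^{-1/3}\to0$. Consider configurations $\omega$ with no vacancy within distance $\ell^2/2\delta$ of $a$ or $b$, and numbers $\gamma\ge0$ with $\gamma L\to\beta<\infty$. Suppose that
\begin{equation}\label{hyp}
e^{\delta t_L}\int_{\mathbb R}\bigl|G_\omega(b,a;E+i\delta)-G_{\Lambda_L}(b,a;E+i\delta+i\gamma)\bigr|\,dE=o(\delta^2).
\end{equation}
If $\delta(t-t_L)\to\sigma$, then $LT_L(t)\to e^{-\beta}\Theta(\sigma)$.
\end{proposition}

\begin{proof}
Let $z=E+i\delta$ with $E\in I$. By Lemma~\ref{cheb}(a), $G_\omega(a,a)$ and $G_\omega(b,b)$ differ negligibly from $g_c(z)$. By Eq.~(\ref{CT}), $G_\omega(b,a)$ is negligible. Equations~(\ref{dyson}), (\ref{amp}) and (\ref{gc}) thus give
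\[
(G\phi)(b)=\bigl[c_0+O(\delta^{1/3})\bigr]G_\omega(b,a),\qquad c_0=\Phi(-i)\Bigl(1+\frac8{3\pi}\Bigr)^{-2},
\]
and the same formula at $b_1$ with $-ic_0$ in place of $c_0$.

By Eqs.~(\ref{point}) and (\ref{hyp}), $e^{\delta t_L}\int_I|G_\omega(b,a)|\,dE\le C\delta^2\ell^{2/3}$. Energies outside $I$ are controlled by Eq.~(\ref{tail}). Inverting the Laplace transform, we obtain uniformly in $t'\ge0$
\[
\psi_{t'}(b)=c_0e^{-\gamma t'}K_{t'}(b,a)+o(\delta^2)e^{\delta(t'-t_L)},
\]
and likewise at $b_1$ with $-ic_0$. Equations~(\ref{flux}) and (\ref{Kt}) now yield
\begin{equation}\label{Tint}
T_L(t)=2|c_0|^2\int_0^te^{-2\gamma t'}|K_{t'}(b,a)|^2dt'+o(\delta^3).
\end{equation}

The kernel $K_{t'}(b,a)$ is the square of the end-to-end propagator of a chain of $L$ sites. Set $t'=t_L+\sigma'/\delta$ with $\sigma'$ fixed. By the method of images, the chain propagator equals
\[
(-i)^{L-1}\bigl(J_{L-1}+2J_{L+1}+J_{L+3}\bigr)(2t')
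\]
plus Bessel functions of order above $3L$, whose sum is exponentially small. The transition asymptotics $\nu^{1/3}J_\nu(\nu+x\nu^{1/3})\to2^{1/3}\Ai(-2^{1/3}x)$ holds locally uniformly in $x$~\cite{dlmf}. Hence
\[
\delta^{-2}|K_{t'}(b,a)|\to2^{14/3}\Ai(-2^{4/3}\sigma')^2,\qquad e^{-2\gamma t'}\to e^{-\beta}.
\]
Equation~(\ref{Kt}) allows dominated convergence in Eq.~(\ref{Tint}). The numerical factor is $2\cdot2^{28/3}\cdot2^{-4/3}=512$.
\end{proof}

\section{The effect of dilution on transmission}

\subsection{Arbitrary vacancies}

\begin{proof}[Proof of Theorem~\ref{t1}]
We may assume $L$ large. Set $n=|b-a|$, $\eta=1/s$ and $z=E+i\eta$. For $|E|\le1$, let $\mu=\mu(z)$ and define $u(x)=e^{\mu[N(x)-N(a)]}G(x,a)$ on $\omega$. Then $(H_\omega^\mu-z+\zeta P)u$ is the unit vector at $a$.

The point $z$ lies on the boundary of an ellipse containing the numerical range of $H^\mu_\omega$. If $\nu$ is the outward unit normal there, then $\Re[\bar\nu\langle u,(z-H_\omega^\mu)u\rangle]\ge0$. Therefore
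\[
\Re(-\bar\nu\zeta)\,\bigl(|u(a)|^2+|u(b)|^2\bigr)\le|u(a)| .
\]
As $\eta\to0$ we have $\nu\to i$ and $\Re(-\bar\nu\zeta)\to\sqrt{1-E^2/4}$, uniformly for $|E|\le1$. The coefficient is thus at least $\frac12$, which forces $|u(b)|\le1$. In other words, $|G(b,a)|\le e^{-n\mu(z)}$.

Equations~(\ref{amp}) and (\ref{flux}), with Plancherel's theorem, give
\[
T_L(t)\le\frac{e^{2\eta t}}{\pi}\int|\Phi(\zeta)G(b,a)|^2dE .
\]
We use Eq.~(\ref{mu}) for $|E|\le1$ and Lemma~\ref{cheb}(b) for $|E|>1$. This gives
\[
T_L(t)\le Ce^{2\eta(t-t_L)+2n\eta^3}\bigl[(n\eta)^{-1/2}+\eta^{-4}e^{-n\eta/128}\bigr].
\]
Here $\eta(t-t_L)\le1$, $n\eta^3\le2$ and $n\eta\ge\ln^2L$, so the right side is at most $C\sqrt{s/L}$.
\end{proof}

\subsection{Sparse vacancies as a uniform damping}

A vacancy acts as a point source for the scattered wave. The following lemma says that an isolated source cannot radiate only in the forward direction, so its strength is controlled by the dissipation $\cE$. The test function is a truncation of the familiar zero energy solution supported on one lattice diagonal.

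\begin{lemma}\label{rad}
Let $R$ be a positive even integer with $|z|R\le1$, and put $d=e_1-e_2$. Suppose that $(H^h_{\Z^2}-z)f$ equals $c_v$ at the site $v$ and vanishes at $v+kd$ for $0<|k|<R$. Then
\[
|c_v|^2\le CR^{-1}\cE^{(v)}(f),
\]
where $\cE^{(v)}$ is the part of $\cE$ from the bonds in the square of radius $R+2$ about $v$.
\end{lemma}

\begin{proof}
With $x'=x-e_2$,
\[
f(x+d)-f(x)=[f(x'+e_1)+if(x')]-[f(x'+e_2)+if(x')] .
\]
The squared differences of $f$ in the direction $d$ that occur below therefore sum to at most $C\cE^{(v)}(f)$.

Let $\chi_k=\max(1-|k|/R,0)$. Then $c_v=\sum_k(-1)^k\chi_k[(H^h-z)f](v+kd)$. The hopping part consists of two sums, one for each neighboring line, of the form
\[
e^{\pm h}\sum_k(-1)^k\chi_k(f_k+f_{k+1})=e^{\pm h}\sum_k(-1)^k(\chi_k-\chi_{k-1})f_k .
\]
Here $f_k$ are successive values of $f$ along that line. The increment $\chi_k-\chi_{k-1}$ is $1/R$ on $R$ consecutive indices and $-1/R$ on the next $R$. Since $R$ is even, the terms pair into differences $f_k-f_{k+1}$. The Cauchy--Schwarz inequality bounds the sum by $C(\cE^{(v)}/R)^{1/2}$.

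The remaining term is $-z\sum_k(-1)^k\chi_kf(v+kd)$. The partial sums of $(-1)^k\chi_k$ are bounded by 2, and the total sum is zero for even $R$. Summation by parts bounds this term by $C|z|(R\,\cE^{(v)})^{1/2}\le C(\cE^{(v)}/R)^{1/2}$.
\end{proof}

\begin{proposition}\label{damp}
Fix $M$. Let $\Lambda$ be a square of side at most $M\delta^{-3}$. Remove its sites independently with probability $q\le M\delta^3\ell$, leaving $\omega$. Let $x_0,y_0$ lie on the diagonal of $\Lambda$ in the direction $(1,1)$, with $n=N(x_0)-N(y_0)\ge\delta^{-3}$. Let $A,B\subset\Lambda$ lie within distance $M/\delta$ of $y_0$ and $x_0$, respectively. Put $\gamma=2\pi q/\ell$.

There is an event $\cA$, with probability tending to one as $\delta\to0$, such that
\begin{equation}\label{main}
e^{\delta n/4}\,\EE\Bigl[1_{\cA}\int_{\mathbb R}\bigl\|1_B\bigl[G_\omega(E+i\delta)-G_\Lambda(E+i\delta+i\gamma)\bigr]1_A\bigr\|_{\rm HS}\,dE\Bigr]=o(\delta^2)\sqrt{|A||B|}.
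\end{equation}
On $\cA$ there is no vacancy within distance $\ell^2/2\delta$ of either end of the diagonal. The convergence is uniform for fixed $M$.
\end{proposition}

\begin{proof}
We write $X\prec X'$ for $X\le C\ell^CX'$. By Eq.~(\ref{tail}) it suffices to consider $z=E+i\delta$ with $E\in I$. We use the weighted resolvents $\cG_S=e^{hN}G_Se^{-hN}$. Between $A$ and $B$, the weight equals $e^{\delta n/4}$ up to bounded factors.

\emph{Step 1: only a narrow strip matters.} Let $m(x)$ be $x_1-x_2$, shifted to vanish on the diagonal. Put $W=\ell^2/\delta$ and $D=\{x\in\Lambda:|m(x)|\le W\}$. Equation~(\ref{CT}) with $\mathbf h=(h\pm\delta/8,\,h\mp\delta/8)$ gives, for every $S$ and $\Im\tilde z\ge\delta$,
\begin{equation}\label{strip}
|\cG_S(v,y;\tilde z)|\le\delta^{-3}e^{-\delta|m(v)-m(y)|/8}.
\end{equation}
This is negligible for $y\in A$ and $v\notin D$. By the resolvent identity, $\cG_\omega(x,y)-\cG_{\omega\cap D}(x,y)$ is a sum of terms $-\cG_{\omega\cap D}(x,u)e^{\pm h}\cG_\omega(v,y)$ over bonds with $u\in D$ and $v\notin D$. It is therefore negligible for $x\in B$, $y\in A$, whatever the configuration outside $D$.

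We may thus restore all sites outside $D$. Let $Y\subset D$ be the set of vacancies and $\xi$ its indicator function.

\emph{Step 2: inversion on the vacancies.} Let $R$ be the even integer nearest to $\delta^{-3/4}$. Let $\cA$ be the event that no point of $Y$ is within distance $W$ of $\Z^2\setminus\Lambda$, and that distinct points of $Y$ differ by more than $3R$ in some coordinate. Since $|D|\prec\delta^{-4}$,
\[
\mathbb P(\cA^c)\le CqW^2+Cq^2|D|R^2\prec\delta^{1/2}.
\]

Write $\cG_0=\cG_\Lambda(z)$, and let $\Gamma$ be its restriction to $Y\times Y$. For $c\in\ell^2(Y)$ put $f=\cG_0c$. Equation~(\ref{energy}) gives $\sinh h\;\cE(f)\le|\langle f,c\rangle|\le\|\Gamma c\|\,\|c\|$. On $\cA$, Lemma~\ref{rad} applies at each vacancy with disjoint squares, so $\|c\|^2\le C\cE(f)/R$. Hence $\Gamma$ is invertible and
\begin{equation}\label{Gamma}
\|\Gamma^{-1}\|\le\frac{C}{\delta R}\le C\delta^{-1/4}\qquad\text{on }\cA .
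\end{equation}

\emph{Step 3: an exact comparison.} Let $g=g(z)$ and $z'=z-q/g$. Since $\Im g>0$, we have $\Im z'\ge\delta$. Also $|g|\ge1$ for small $\delta$. Define
\[
\cG'=\cG_\Lambda(z'),\qquad F=g^{-1}\cG_0(\xi-q)\cG' .
\]
The resolvent identity reads $\cG_0=\cG'-F+g^{-1}\cG_0\xi\cG'$. Removal of the sites in $Y$ is expressed by $\cG_\omega=(1-\cG_0\xi\Gamma^{-1}\xi)\cG_0$. The bracket annihilates $\cG_0\xi$, and so
\begin{equation}\label{exact}
\cG_\omega-\cG'=-F-\cG_0\xi\,\Gamma^{-1}\,\xi(\cG'-F).
\end{equation}

\emph{Step 4: second moments.} Fix $x\in B$ and $y\in A$. By Eq.~(\ref{l2}), every row and column of $\cG_0$ and $\cG'$ has squared norm at most $C\delta^{-2}$. In particular,
\begin{equation}\label{m1}
\EE\sum_{v\in Y}|\cG_0(x,v)|^2\le Cq\delta^{-2}\prec\delta .
\end{equation}
In the sum over $u$ that defines $F(\cdot,y)$, the sites $u\notin D$ contribute negligibly, by Eq.~(\ref{strip}). For $u\in D$ the variables $\xi_u-q$ are independent and centered. For each $u$, one of $|x-u|$ and $|u-y|$ is at least $\delta^{-3}/3$. The corresponding weighted kernel is then $O(\delta)$, by Eq.~(\ref{point}). Up to a negligible term,
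\begin{equation}\label{m2}
\EE|F(x,y)|^2\le q\sum_u|\cG_0(x,u)|^2|\cG'(u,y)|^2\le Cq\prec\delta^3 .
\end{equation}

For $v\in Y$, again up to a negligible term,
\[
(\cG'-F)(v,y)=\Bigl[1-(1-q)\frac{\cG_0(v,v)}g\Bigr]\cG'(v,y)-\frac1g\sum_{u\in D\setminus\{v\}}\cG_0(v,u)(\xi_u-q)\cG'(u,y).
\]
On $\cA$, Lemma~\ref{cheb}(a) shows that $\cG_0(v,v)-g$ is negligible, so the square bracket is $q$ plus a negligible amount. The last sum is centered and independent of $\xi_v$. Up to a negligible term, therefore,
\begin{equation}\label{m3}
\EE\Bigl[1_{\cA}\sum_{v\in Y}|(\cG'-F)(v,y)|^2\Bigr]\le Cq^3\delta^{-2}+Cq^2\sum_{u,v}|\cG_0(v,u)|^2|\cG'(u,y)|^2\prec\delta^2 .
\end{equation}
We sum Eqs.~(\ref{m1})--(\ref{m3}) over $x$ and $y$, and insert them with Eq.~(\ref{Gamma}) into Eq.~(\ref{exact}). The Cauchy--Schwarz inequality gives
\[
\EE\bigl[1_{\cA}\|1_B(\cG_\omega-\cG')1_A\|_{\rm HS}\bigr]\prec\bigl(\delta^{3/2}+\delta^{1/2}\,\delta^{-1/4}\,\delta\bigr)\sqrt{|A||B|}\prec\delta^{5/4}\sqrt{|A||B|}.
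\]
The integral of this bound over $I$ is $o(\delta^2)\sqrt{|A||B|}$.

\emph{Step 5: the damping constant.} For $E\in I$, Eq.~(\ref{g}) gives $g=\frac i{2\pi}[\ell+O(\ln\ell)]$. Since $\gamma=O(\delta^3)$, it follows that $|z'-z-i\gamma|\le C\delta^3\ell^{-1}\ln\ell$. By Eq.~(\ref{point}), replacing $z'$ by $z+i\gamma$ changes each weighted kernel between $A$ and $B$ by at most $C\delta\ell^{-1}\ln\ell$. The integral over $I$ is at most $C\delta^2\ell^{-1/3}\ln\ell=o(\delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Since $q\to0$, keeping the two corner blocks is conditioning on an event of probability tending to one, and can be ignored. Apply Proposition~\ref{damp} with $\Lambda=\Lambda_L$, $\delta=L^{-1/3}$, $A=\{a\}$ and $B=\{b\}$. Here $\gamma L=6\pi qL/\ln L\to6\pi\lambda$. By Markov's inequality, the hypotheses of Proposition~\ref{front} hold on events of probability tending to one, with a deterministic $o(\delta^2)$ in Eq.~(\ref{hyp}). That proposition gives Eq.~(\ref{law}).
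\end{proof}

\subsection{Fixed dilution and large samples}

For fixed $q$ we cut the evolution into time steps. A typical step damps the front by a large factor. The proof consists in showing that the wave cannot follow the rare regions where this fails.

\begin{proof}[Proof of Theorem~\ref{t3}]
Fix a large number $\kappa$ and put $\theta=e^{-\kappa}$. Let $1/\delta$ be a large integer, chosen below, and let $\tau=\delta^{-3}$. Define
\[
U_t=e^{-\delta t}e^{\delta N/4}e^{-itH}e^{-\delta N/4},
\]
so that $\|U_t\|\le e^{t/\tau}$ by Eq.~(\ref{CT}). Divide $\Z^2$ into square cells $B_u$, $u\in\Z^2$, with side $1/\delta$ and lower left corner $u/\delta$. In time $\tau$ the front advances by $\mathbf p=(2\delta^{-2},2\delta^{-2})$ cells.

Let $u'=u+\mathbf p+v$. Apply Eq.~(\ref{CT}) with $h_j=\frac\delta4(1+\operatorname{sgn}v_j)$, for which $\Sigma\tau\le2\tau(h_1+h_2)+1$. On every subgraph this gives
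\begin{equation}\label{always}
\|1_{B_{u'}}U_\tau1_{B_u}\|\le e^{3/2-|v|/4}\le5e^{-|v|/4}.
\end{equation}

\emph{Step 1: good cells.} Let $Q_u$ be the square of radius $20\tau$ about $u/\delta$, and let $U^{Q_u}_\tau$ be defined from the remaining sites of $Q_u$ alone. Call $u$ \emph{good} if
\[
\|1_{B_{u'}}U_\tau^{Q_u}1_{B_u}\|\le6\theta e^{-|v|/4}\qquad\text{for all }|v|\le8\kappa .
\]
For these $v$, a path from $B_u$ to $B_{u'}$ that leaves $Q_u$ has length at least $30\tau$. Restriction to $Q_u$ thus changes the kernel of $e^{-i\tau H}$ by at most $2\sum_{k\ge30\tau}(4\tau)^k/k!$, which is negligible. For $|v|>8\kappa$ we use Eq.~(\ref{always}). For small $\delta$, a good cell therefore satisfies
\begin{equation}\label{good}
\|1_{B_{u'}}U_\tau1_{B_u}\|\le7\theta e^{-|v|/8}\qquad\text{for all }v .
\end{equation}
Every cell satisfies Eq.~(\ref{good}) with an additional factor $\theta^{-1}$.

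Let $p_*$ be the probability that a cell is not good, when all sites of $Q_u$ are random. We show in two ways that $p_*\le\theta^{82}$ can be arranged.

\emph{Small $q$.} Let $1/\delta\ge2$ be the first integer for which $\gamma\tau=2\pi q\delta^{-3}/\ell\ge\kappa$. As $q\to0$,
\begin{equation}\label{tau}
\delta\to0,\qquad\gamma\tau\to\kappa,\qquad\frac{\kappa}{\tau}\sim\frac{6\pi q}{\ln(1/q)} .
\end{equation}
Apply Proposition~\ref{damp} with $\Lambda=Q_u$, $A=B_u$, $B=B_{u'}$ and $n=4\tau$. Here $\sqrt{|A||B|}=\delta^{-2}$. By Eq.~(\ref{laplace}), each of the finitely many blocks in the definition of a good cell differs from $e^{-\gamma\tau}$ times the ordered block by $o(1)$ in probability. The ordered block obeys Eq.~(\ref{always}). Hence $p_*\to0$ as $q\to0$.

\emph{Any fixed $q$.} Let $\delta\to0$. With probability at least $1-C\tau^2(1-q)^{\ell^2}\to1$, every subsquare of $Q_u$ of side $\lceil\ell\rceil$ contains a vacancy. Join each site to a vacancy by a path of length $O(\ell)$. Each bond is used $O(\ell^2)$ times, and $\cE(f)$ dominates the sum of squared differences of $|f|$ across bonds. Thus $\|f\|^2\le C\ell^3\cE(f)$ for all $f$ supported on the remaining sites of $Q_u$. Equation~(\ref{energy}) then gives $\|U_\tau^{Q_u}\|\le\exp(1-c\delta^{-2}\ell^{-3})\to0$. Again $p_*\to0$.

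\emph{Step 2: the sum over cell paths.} Let $k=\lfloor\min(t,t_L)/\tau\rfloor$, and let $B_{u_0}$ meet the support of $\phi$. With $u_j=u_{j-1}+\mathbf p+v_j$,
\begin{equation}\label{paths}
\|U_\tau^k1_{B_{u_0}}\|\le\sum_{v_1,\dots,v_k}\ \prod_{j=0}^{k-1}\|1_{B_{u_{j+1}}}U_\tau1_{B_{u_j}}\| .
\end{equation}
Fix a path. Put $V=\sum_j|v_j|$ and $N_j=N(u_j/\delta)$. Call an index $j<k$ \emph{regular} if
\[
Q_{u_j}\subset\{4,\dots,L-3\}^2\qquad\text{and}\qquad N_j\ge2\tau+\max_{i<j}N_i .
\]

For small $\delta$, each coordinate of $u_j/\delta$ differs from $1+2j\tau$ by at most $V/\delta+\tau/2$. Since $2k\tau\le L-1$, the first condition holds whenever $2\tau\min(j,k-j)\ge21\tau+V/\delta$. It fails for at most $23+\delta^2V$ indices.

For the second condition, consider the running maximum of $N_j$. Its total increase is at least $4\tau k-V/\delta$. Its $j$th increment is at most $4\tau+|v_j|/\delta$, and at most $2\tau$ if the condition fails at $j$. There are therefore at most $V/(\delta\tau)=\delta^2V$ failures.

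Successive regular indices have values of $N_j$ at least $2\tau$ apart. Taking every 41st one divides them into 41 classes, within each of which the squares $Q_{u_j}$ are disjoint. Let $Z$ be the number of regular indices whose cells are not good. H\"older's inequality and independence give
\[
\EE\,\theta^{-2Z}\le(1+p_*\theta^{-82})^k\le4^k .
\]
By Eq.~(\ref{good}), the root mean square of the product in Eq.~(\ref{paths}) is at most
\[
\theta^{-23-2\delta^2V}(14\theta)^ke^{-V/8}\le\theta^{-23}(14\theta)^ke^{-V/16},
\]
provided $\delta^2\le1/(32\kappa)$. Minkowski's inequality yields
\begin{equation}\label{rms}
\bigl(\EE\|U_\tau^k1_{B_{u_0}}\|^2\bigr)^{1/2}\le\theta^{-23}(C_1\theta)^k,\qquad C_1=14\sum_{v\in\Z^2}e^{-|v|/16}.
\end{equation}
The constant $C_1$ does not depend on $\kappa$.

\emph{Step 3: conclusion.} We have $N\le N(a)$ on the input lead and $N\ge N(b)$ on the output lead. Hence
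\[
\sqrt{T_L(t)}\le e^{\delta(t-t_L)+(t-k\tau)/\tau}\sum_{u_0}\|U_\tau^k1_{B_{u_0}}\| ,
\]
where the sum is over the cells meeting the support of $\phi$. Take $\kappa>1+\ln C_1$ and put $\rho=(\kappa-\ln C_1)/\tau$, which is less than $\delta$. Equation~(\ref{rms}) gives
\[
\EE\,T_L(t)\le C(\kappa,\phi)\exp\bigl[-2\rho t_L+4\delta\max(t-t_L,0)\bigr].
\]
This proves the theorem with
\[
\epsilon=\delta^2/2,\qquad r=(\kappa-1-\ln C_1)/\tau .
\]
Given $\alpha<6\pi$, choose $\kappa$ so that $6\pi(\kappa-1-\ln C_1)/\kappa>\alpha$. Equation~(\ref{tau}) then gives the stated $r$ and $\epsilon$ for small $q$.
\end{proof}

This proof uses only the position of the leads. It applies equally to leads of finite length, and to contacts at a bounded distance from the two corners, such as the off-diagonal connection of Ref.~\cite{IN}.

\section{Summary and conclusion}

We have determined the large-size behavior of the wave packet transmission measured near the ballistic arrival time. It tends to zero for every configuration. On the ordered lattice it is asymptotic to $\Theta(\sigma)/L$. Weak dilution multiplies this by $\exp(-6\pi qL/\ln L)$, and every fixed positive dilution gives exponential decay. For this observable, the offsets and the power laws at positive dilution fitted in Ref.~\cite{IN} do not persist as $L\to\infty$. The only change between algebraic and exponential decay occurs at $q=0$.

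The published data are qualitatively consistent with a single crossover. The pure exponential fits of Ref.~\cite{IN} give lengths 111, 50, 32 and 16 at $q=0$, $1\%$, $2\%$ and $5\%$. After the ordered value is subtracted, the three inverse lengths are all close to $1.1q$. This does not test the constant $6\pi$, since the approach to Eq.~(\ref{law}) is logarithmically slow and the leads there were longer than the side of the sample.

The results have two limitations. At fixed $q$ we have only an upper bound on $\EE T_L$, so the constant $6\pi$ is shown to be exact only in the regime of Theorem~\ref{t2}. Also, attenuation of the front is not Anderson localization. We have not treated times beyond $(1+\epsilon)t_L$, the stationary transmission of Refs.~\cite{IN2,dillon}, or the spectral type of the infinite cluster.

\end{document}
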